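\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\CP{{\bf CP}}
\def\Sp{{\rm Sp}}
\def\Spec{{\rm Spec}}
\def\hb{\hfill$\Box$}
\newcommand{\head}[1]{\par\medskip{\bf #1}}
\numberwithin{equation}{section}

\title[The Hofer--Zehnder conjecture for Liouville rotation vectors]{The Hofer--Zehnder conjecture on $\CP^n$ for Liouville rotation vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Hofer and Zehnder conjectured in 1994 that a Hamiltonian diffeomorphism of $\CP^n$ with more than $n+1$ fixed points has infinitely many periodic points. Shelukhin proved this when fixed points are counted by their local Floer homology, a count which overlooks some degenerate points. We prove the conjecture for the ordinary count, with no non-degeneracy assumption, when the rotation vector is Liouville and admits polynomially good approximations with prime denominators. The second condition is automatic if there is only one frequency.}
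\end{abstract}

\section{Introduction and main result}

Let $\varphi$ be a $C^\infty$ Hamiltonian diffeomorphism of $(\CP^n,\omega)$, where a line has area $1$. A fixed point $x$ is {\it non-degenerate} if $1$ is not an eigenvalue of $D\varphi(x)$. We call $x$ {\it linearizable to order $m$} if in some Darboux chart centered at $x$
$$\varphi(z)=Az+O(|z|^{m+1}),\qquad A\in {\rm U}(n).$$
It is {\it irrationally elliptic} if this holds with $m=1$ and no eigenvalue of $A$ is a root of unity. An isolated fixed point is {\it visible} if its local Floer homology is nonzero. For a periodic point these notions refer to the first iterate fixing it.

By Fortune's theorem \cite{For}, $\varphi$ has at least $n+1$ fixed points. A generic unitary rotation has exactly $n+1$ periodic points, and so do the ergodic maps given by the Anosov--Katok method (cf. \cite{LeS}). Franks \cite{Fra1,Fra2} showed that for $n=1$ the number of periodic points is two or infinite. Hofer and Zehnder \cite[p.~263]{HoZ} conjectured that in every dimension more than $n+1$ fixed points force infinitely many periodic points.

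Shelukhin \cite{She} proved the homological version of this conjecture, in which each fixed point is weighted by the rank of its local Floer homology. Allais \cite{All2} gave a proof by generating functions. For other manifolds see \cite{AtL,BSWX}, and for Reeb flows see \cite{CGG2,CGG3}. These theorems give no information on points which are not visible. Nor do they decide whether the visible points are non-degenerate or elliptic.

The closest earlier results on these questions are due to Ginzburg and G\"urel. They showed that a hyperbolic fixed point forces infinitely many periodic points \cite{GiG3}. They also showed that a map with exactly $n+1$ periodic points is recurrent in the spectral norm, and is $C^0$-rigid if its mean indices are {\it exponentially} Liouville \cite{GiG4}. The latter theorem extends work of Bramham \cite{Bra}; see also \cite{JoS}. Exponential accuracy is needed there to compensate for the growth of $\|D\varphi^k\|$. In this paper polynomial accuracy is enough, and the number of periodic points is part of the conclusion.

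Suppose that $\varphi$ has finitely many periodic points. Call $q\in\N$ {\it suitable} if $\varphi^q$ fixes all of them and no root of unity other than $1$ is an eigenvalue of $D\varphi^q$ at any of them. Suitable integers exist, and their multiples are suitable. The map $\varphi^q$ has exactly $n+1$ visible fixed points (Lemma 2.3). If $a_0,\dots,a_n\in\R/\Z$ are their actions, we call
$$\alpha=(a_1-a_0,\dots,a_n-a_0)\in(\R/\Z)^n$$
a {\it rotation vector} of $\varphi$. Replacing $q$ by $lq$ replaces $\alpha$ by $l\alpha$. For the rotation ${\rm diag}(1,e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_n})$ and $q=1$ one recovers the angles $\alpha_j$. Let $\|\alpha\|$ be the largest distance of a coordinate of $\alpha$ to $\Z$, and consider the conditions
\begin{align*}
({\rm L}_\tau)&\qquad \|k\alpha\|<k^{-\tau}\quad\text{for infinitely many } k\in\N,\\
({\rm P}_c)&\qquad \|p\alpha\|<p^{-c}\quad\text{for infinitely many primes } p.
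\end{align*}
The vector $\alpha$ is {\it Liouville} if $({\rm L}_\tau)$ holds for all $\tau$. Put $\tau(m)=9n(m+2)^2$.

\head{Theorem 1.1.} {\it Let $\varphi$ be a Hamiltonian diffeomorphism of $\CP^n$ with finitely many periodic points. Assume that a rotation vector of $\varphi$ satisfies $({\rm P}_c)$ and $({\rm L}_{\tau(m)})$ for some $c>0$ and some integer $m>3/c$. Then $\varphi$ has exactly $n+1$ periodic points, and all of them are irrationally elliptic fixed points.}

\head{Corollary 1.2.} {\it The conclusion of Theorem 1.1 holds in each of the following cases.

{\rm (i)} $\alpha=\theta v+v'$ with $v\in\Z^n$, $v'\in\Q^n$, and $\theta$ an irrational number such that $\|k\theta\|<k^{-4000n}$ for infinitely many $k$. This includes every Liouville number $\theta$.

{\rm (ii)} $\alpha$ belongs to a certain dense $G_\delta$ subset of $(\R/\Z)^n$ which is independent of $\varphi$.}

\medskip

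Ellipticity does not require the condition on primes.

\head{Theorem 1.3.} {\it If $\varphi$ has finitely many periodic points and a rotation vector satisfies $({\rm L}_{\tau(m)})$ with $m\ge1$, then every periodic point is linearizable to order $m$. In particular, if the rotation vector is Liouville, the linearized map at a periodic point has neither eigenvalues off the unit circle nor nontrivial Jordan blocks.}

\medskip

We do not settle the conjecture in full. The vectors satisfying $({\rm L}_{\tau(m)})$ form a set of measure zero, and we prove nothing about the conjecture for the other vectors. We also do not know whether $({\rm P}_c)$ can be dropped.

The proof has two parts. In both we pass to iterates at which the actions of all visible points nearly coincide. This is the analogue for actions of the common index jump of Long and Zhu \cite{LoZ}. In Section 3 we compose such an iterate $\varphi^k$ with rotations about points $y$ near a given fixed point. The composition has a fixed point whose action, as a function of $y$, is a generating function of $\varphi^k$. A crossing energy estimate in the spirit of \cite{GiG3,CGG1}, made polynomial in $k$, shows that this function is almost constant. In Section 4 we exclude a degenerate point which is linearizable to high order. We create two new fixed points next to it and compare the resulting map with its $p$-th iterate by Smith theory, as in \cite{She,All2}. This step is a relative of the Newman-type theorems in \cite{AtS}.

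Throughout, $B_r$ is the open ball of radius $r$ about $0\in\C^n$, and $\lambda$ is the radial primitive of $\omega$ in a Darboux chart. Constants $C$ may depend on $\varphi$, $m$ and the chart, but never on $k$ or $p$.

\section{Action filtration and spectral invariants}

We define $X_H$ by $\iota_{X_H}\omega=-dH$, so that $X_H=i\nabla H$ in $\C^n$. After reparametrizing time, Hamiltonians can be concatenated. We write $H\#K$ for the concatenation generating $\varphi_H\circ\varphi_K$, $H^k$ for the $k$-fold one, and $\bar H$ for the inverse. An orbit $z$ with capping disc $D$ has action $\int H(t,z(t))\,dt-\int_D\omega$. The set $\Spec(H)$ of all actions is closed, nowhere dense and invariant under translation by $\Z$.

We use two homology theories with coefficients in a field. One is filtered Floer homology (cf. \cite{EnP,GiG1,She}). The other is the generating function homology of Th\'eret and Allais \cite{The,All1,All2}, with signs and normalization adjusted to ours. Each assigns a vector space to $H$ and an interval $I=(a,b)$ with $a,b\notin\Spec(H)$. Its dimension is denoted by $d(H,I)$. No comparison of the two global theories will be needed.

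\head{Proposition 2.1.} (cf. the references just given) {\it Both theories have the following properties.

{\rm (i)} A non-degenerate $H$ has a barcode, invariant under translation by $\Z$, whose endpoints are the actions. The number $d(H,I)$ counts the bars with exactly one endpoint in $I$. The infinite bars are $(c_j(H),\infty)$, $j\in\Z$, where $c_j\le c_{j+1}$ and $c_{j+n+1}=c_j+1$.

{\rm (ii)} The spectral invariants $c_j$ extend to all $H$, take values in $\Spec(H)$, and satisfy $|c_j(H)-c_j(K)|\le\int\max|H-K|\,dt$ and $c_0(0)=\dots=c_n(0)=0$. The number $d(H,I)$ is constant along any deformation of $H$ whose spectra avoid the endpoints of $I$. Both $c_j$ and $d$ are invariant under conjugation, and depend only on the mean value of $H$ and the homotopy class of its isotopy.

{\rm (iii)} One has $c_j(\bar H)=-c_{n-j}(H)$ and
\begin{equation}\label{tri}
c_i(H)+c_j(K)\le c_{i+j}(H\#K)\le c_i(H)+c_{j+n}(K).
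\end{equation}

{\rm (iv)} If all orbits with action in $I$ are isolated, then $d(H,I)$ is at most the sum of the ranks of their local homologies. Equality holds if at most one of these ranks is nonzero. In both theories the local homology is, up to a shift of degree, the local Morse homology of a generating function. It has rank one at a non-degenerate point.

{\rm (v)} If $\varphi_H$ has finitely many fixed points, then $c_j<c_{j+1}$ for all $j$. If $c_0=c_n$, then $\varphi_H={\rm id}$.}

\medskip

Thus $d(H,I)\ge\#\{j\mid c_j(H)\in I\}$. We call $I$ {\it tight} for $H$ if equality holds. Equivalently, no finite bar of a sufficiently close non-degenerate Hamiltonian has exactly one endpoint in $I$.

\head{Proposition 2.2.} {\it {\rm (i) (cf. \cite{She,All2})} If $\varphi$ has finitely many periodic points, then over every field the ranks of the local homologies of its fixed points add up to $n+1$.

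{\rm (ii) (cf. \cite{GiG2})} Let $x$ be an isolated fixed point such that $D\varphi(x)$ has no $k$-th root of unity other than $1$ as an eigenvalue. Then $x$ is isolated for $\varphi^k$, and its local homologies for $\varphi$ and $\varphi^k$ have the same rank.}

\head{Lemma 2.3.} {\it Let $\varphi=\varphi_H$ have finitely many periodic points, and let $q=1$ be suitable. Then $\varphi$ has exactly $n+1$ visible fixed points. They are the same over all fields and for all iterates. If $\|k\alpha\|<1/4$, then in either theory there are $j\in\Z$ and $b\in ka_0+\Z$ such that}
\begin{equation}\label{rec}
|c_i(H^k)-b|\le\|k\alpha\|,\qquad j\le i\le j+n.
\end{equation}

{\bf Proof.} By Proposition 2.1 (iv) and (v), the numbers $c_0(H),\dots,c_n(H)$ are distinct modulo $1$ and are actions of visible points. By Proposition 2.2 (i) there are exactly $n+1$ visible points, each of rank one. A point visible over $\Q$ is visible over every field by the universal coefficient theorem, so this set does not depend on the field. By Proposition 2.2 (ii) it does not change under iteration.

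Consequently every $c_i(H^k)$ lies within $\|k\alpha\|$ of $ka_0+\Z$. The intervals so obtained are disjoint. Since $c_i$ is nondecreasing and $c_{i+n+1}=c_i+1$, each of them contains $n+1$ consecutive terms. \hb

\medskip

The next facts are used for Floer homology only. Let $\gamma$ be the spectral norm, and let $\beta$ be the length of the longest finite bar, extended continuously to all Hamiltonian diffeomorphisms.

\head{Proposition 2.4.} {\it {\rm (i) (cf. \cite{Sei,KiS})} $\gamma(\varphi_H)=\min_j\,(c_{j+n}(H)-c_j(H))$.

{\rm (ii) (cf. \cite{KiS})} $\beta(g\psi)\le\beta(g)+2\gamma(\psi)$ for all Hamiltonian diffeomorphisms $g,\psi$.

{\rm (iii) (cf. \cite{Ush})} If $\psi$ displaces a symplectic ball of radius $\rho$, then $\pi\rho^2\le2\gamma(\psi)$.

{\rm (iv) (cf. \cite[Section 1.5]{Sal} and \cite{CGG1})} Let the Hamiltonians and almost complex structures range over a $C^\infty$-bounded family, with arbitrary integer periods. There are $E_0,C>0$, independent of the period, such that every Floer cylinder $u$ of energy $E\le E_0$ satisfies $\sup|\partial_su|\le CE^{1/4}$.}

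\medskip

The minimum in (i) appears because a Hamiltonian loop shifts the index $j$, and loops of rotations realize every shift. By (i) and (\ref{rec}), in the setting of Lemma 2.3 we have
\begin{equation}\label{gam}
\gamma(\varphi^k)\le2\|k\alpha\|\qquad\text{whenever }\|k\alpha\|<1/4 .
\end{equation}
This is the spectral recurrence of \cite{GiG4}, expressed through actions.

The last fact is used for generating function homology only.

\head{Proposition 2.5.} (Smith inequality, cf. \cite{All2}) {\it Let $p$ be an odd prime and let $a<b$ lie outside $\Spec(H^p)$. With coefficients in $\F_p$,}
$$\sum_{|l|\le(p-1)/2}d\Big(H,\Big(\frac{a+l}p,\frac{b+l}p\Big)\Big)\le d\big(H^p,(a,b)\big).$$

\section{A polynomial rigidity theorem for iterates}

In this section we use Floer homology, and $\varphi=\varphi_H$ may have any number of periodic points.

\head{Theorem 3.1.} {\it Let $m\ge1$ and assume that $\gamma(\varphi^k)\le2k^{-\tau(m)}$ for infinitely many $k$. Then every fixed point $x$ of $\varphi$ is linearizable to order $m$.}

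\medskip

We identify the complement of a hyperplane with the ball $\{\pi|z|^2<1\}\subset\C^n$ in the standard way, with $x=0$. Put $A=D\varphi(0)$.

\head{Lemma 3.2.} {\it There are a finite set $\Theta\subset(0,2\pi)$ and $\delta_0>0$ with the following property. For every $P\in\Sp(2n)$ some $\theta\in\Theta$ satisfies}
$$|v-e^{i\theta}Pv|\ge\delta_0(|v|+|Pv|),\qquad\forall\,v\in\C^n.$$

{\bf Proof.} Let $\Lambda$ be a Lagrangian subspace of $(\C^n\times\C^n,-\omega\oplus\omega)$. We claim that $\Lambda$ is transverse to $\{v=e^{i\theta}w\}$ for all but finitely many $\theta\in[0,2\pi]$. Otherwise there are distinct convergent angles $\theta_l$ and convergent unit vectors $w_l$ with $(e^{i\theta_l}w_l,w_l)\in\Lambda$. The Lagrangian condition gives
$${\rm Im}\big((e^{i(\theta_l-\theta_{l'})}-1)\langle w_l,w_{l'}\rangle\big)=0$$
for the Hermitian product. Divide by $\theta_l-\theta_{l'}$ and let $l\ne l'$ tend to infinity. The left side tends to $1$, which is absurd.

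Transversality is an open condition and the Lagrangian Grassmannian is compact. So finitely many angles give uniform transversality to all $\Lambda$. Apply this to the graph of $P$. \hb

\medskip

From now on $k$ is large and runs through the sequence in Theorem 3.1. Passing to a subsequence, we may assume that one angle $\theta$ satisfies Lemma 3.2 for all $P=A^k$. Set
$$K=k^{4n},\qquad \rho=\frac1{kK},\qquad r=\frac{\rho}{4K}=\frac14k^{-8n-1}.$$
For $y$ near $0$ and $W=(w_0,\dots,w_k)$ near $0$, define
$$\mathcal F_y(W)=\big(w_0-y-e^{i\theta}(w_k-y),\ w_1-\varphi(w_0),\ \dots,\ w_k-\varphi(w_{k-1})\big).$$
We use the norm $\|W\|=\max_j|w_j|$. In this norm each derivative of $\mathcal F_y$ is bounded uniformly in $k$.

\head{Lemma 3.3.} {\it For $|y|\le r$ the map $\mathcal F_y$ has a unique zero $Z(y)=(z_0(y),\dots,z_k(y))$ with $\|Z(y)\|\le\rho$. It is a non-degenerate zero, $Z(0)=0$, and}
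\begin{align}
\|D^jZ(y)\|&\le C_jK^{2j-1},&& j\ge1,\label{der}\\
\|\mathcal F_y(W)\|&\ge\|W-Z(y)\|/(2K),&&\|W\|\le2\rho.\label{iso}
\end{align}

{\bf Proof.} We first show that $L=D\mathcal F_0(0)$ is invertible with $\|L^{-1}\|\le K$. Let $\Pi^u$ be the spectral projection of $A$ for the eigenvalues of modulus greater than $1$, and let $\Pi=I-\Pi^u$. For $j\ge0$ both $\|A^j\Pi\|$ and $\|A^{-j}\Pi^u\|$ are at most $C(1+j)^{2n-1}$. Given $f=(f_0,\dots,f_k)$, the sequence
$$\xi_j=\sum_{l=1}^{j}A^{j-l}\Pi f_l-\sum_{l=j+1}^{k}A^{j-l}\Pi^uf_l$$
satisfies $\xi_j-A\xi_{j-1}=f_j$ for $1\le j\le k$, and $\|\xi\|\le Ck^{2n}\|f\|$. By Lemma 3.2 there is a sequence $\zeta_j=A^j\zeta_0$ with
$$\zeta_0-e^{i\theta}\zeta_k=f_0-\xi_0+e^{i\theta}\xi_k,\qquad|\zeta_0|+|\zeta_k|\le Ck^{2n}\|f\|.$$
Writing $\zeta_j=A^j\Pi\zeta_0+A^{j-k}\Pi^u\zeta_k$, we get $\|\zeta\|\le Ck^{4n-1}\|f\|$. Since $L(\xi+\zeta)=f$, the bound on $L^{-1}$ follows for large $k$.

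On $\{\|W\|\le2\rho\}$ we have $\|D\mathcal F_y-L\|\le C\rho\le1/(2K)$. Also $\|\mathcal F_y(0)\|\le2r=\rho/(2K)$. Hence $W\mapsto W-L^{-1}\mathcal F_y(W)$ is a $\frac12$-contraction of $\{\|W\|\le\rho\}$ into itself, which gives $Z(y)$. The same bound on $D\mathcal F_y-L$ gives (\ref{iso}) and $\|(D\mathcal F_y)^{-1}\|\le2K$. Finally, $\mathcal F_0(Z(y))$ is linear in $y$. Differentiating it $j$ times gives (\ref{der}) by induction. \hb

\medskip

The function $G=\theta|z|^2/2$ extends smoothly to $\CP^n$ and generates a unitary rotation. Its spectrum is $\{0,\theta/2\pi\}+\Z$. This rotation is a limit of non-degenerate rotations with $n+1$ fixed points, so $\beta(\varphi_G)=0$.

Choose Hamiltonian diffeomorphisms $T_y$, smooth in $y$, which equal the translation by $y$ on a fixed neighborhood of $0$. Put $G_y=G\circ T_y^{-1}$. Near $0$ we have
$$G_y(z)=\theta|z-y|^2/2,\qquad \varphi_{G_y}(z)=y+e^{i\theta}(z-y).$$
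We regard $F_y=G_y\#H^k$ as a Hamiltonian of period $k+1$. These Hamiltonians form a $C^\infty$-bounded family as $k$ and $y$ vary. The sequence $Z(y)$ lists the positions at integer times of a non-degenerate periodic orbit $z^y$ of $F_y$. Let $S(y)$ be its action, with capping continuous in $y$.

The action is stationary at $z^y$, and only the last part $w(t)=y+e^{i\theta t}(z_k-y)$ of the orbit involves $G_y$. Therefore
\begin{equation}\label{grad}
\nabla S(y)=-\theta\int_0^1(w(t)-y)\,dt=i\big(z_0(y)-z_k(y)\big).
\end{equation}

\head{Lemma 3.4.} {\it The oscillation of $S$ on $\{|y|\le r\}$ is at most $\gamma(\varphi^k)$.}

\medskip

{\bf Proof.} Fix $k$ and $y$, and put $\kappa=r^5$. Let $F'$ be a non-degenerate Hamiltonian which is sufficiently $C^\infty$-close to $F_y$ and equals $F_y$ near the graph of $z^y$. Take a regular almost complex structure close to a fixed one.

We claim that a Floer cylinder $u$ of $F'$ with energy less than $\kappa$ and with one end at $z^y$ is constant in $s$. Let $W(s)=(u(s,0),\dots,u(s,k))$. By Proposition 2.4 (iv), $|\partial_tu-X_{F_y}(u)|\le C\kappa^{1/4}$. Apply Gronwall's inequality on each time interval of length one. As long as $\|W(s)\|\le2\rho$, this gives
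$$\|\mathcal F_y(W(s))\|\le Cr^{5/4}<2r=\rho/(2K).$$
By (\ref{iso}), $W(s)$ never reaches the sphere of radius $\rho$ about $Z(y)$. The other end of $u$ is thus an orbit of $F'$ lying in this ball at integer times. By (\ref{iso}) it is as close to $z^y$ as we like once $F'$ is close to $F_y$, so it equals $z^y$. Every loop $u(s,\cdot)$ is uniformly close to $z^y$. Hence $u$ does not change the capping, and its energy is zero. This proves the claim.

Write $S=S(y)$. By the claim, the capped orbit $z^y$ spans a direct summand of the Floer complex of any window inside $(S-\kappa/2,S+\kappa/2)$ which contains $S$. So for small $\epsilon>0$ the natural map from the homology of $(S-\kappa/3,S+\epsilon)$ to that of $(S-\epsilon,S+\kappa/3)$ is nonzero; here we move the endpoints slightly if they lie in the spectrum. It follows that $S$ is an endpoint of a bar of $F'$ of length greater than $\kappa/4$.

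On the other hand, Proposition 2.4 (ii) and $\tau(m)\ge81n$ give
$$\beta(\varphi_{F_y})\le2\gamma(\varphi^k)\le4k^{-81n}<\kappa/8 .$$
So this bar is infinite, and $S$ is a spectral invariant of $F'$. Letting $F'\to F_y$, we see that $S(y)$ is a spectral invariant of $F_y$.

Choose $j$ with $c_{j+n}(H^k)-c_j(H^k)=\gamma(\varphi^k)$. By (\ref{tri}) and $c_i(G_y)=c_i(G)$,
$$S(y)\in\{0,\theta/2\pi\}+\Z+c_j(H^k)+[0,\gamma(\varphi^k)].$$
For large $k$ this set is a disjoint union of intervals of length $\gamma(\varphi^k)$, and it does not depend on $y$. Since $S$ is continuous, the lemma follows. \hb

\head{Proof of Theorem 3.1.} By (\ref{der}) and (\ref{grad}), $\|D^{m+2}S\|\le CK^{2m+1}$. Put $s=k^{-9n(m+2)}$, so that $s\le r$ and $\gamma(\varphi^k)\le2s^{m+2}$. By Lemma 3.4, the Taylor polynomial of degree $m+1$ of $S-S(0)$ at $0$ is bounded on $B_s$ by $CK^{2m+1}s^{m+2}$. All norms on polynomials of this degree are equivalent. After rescaling we obtain
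$$|D^jS(0)|\le CK^{2m+1}s=Ck^{-nm-14n},\qquad1\le j\le m+1 .$$
By (\ref{grad}), the $m$-jet at $0$ of $\Delta=z_k-z_0$ tends to zero as $k\to\infty$. The equation $z_0=y+e^{i\theta}(z_k-y)$ yields
$$z_0(y)=y+\frac{e^{i\theta}}{1-e^{i\theta}}\Delta(y),\qquad z_k(y)=z_0(y)+\Delta(y).$$
So the $m$-jets of $z_0$ and $z_k$ tend to the identity. Since $\varphi^k\circ z_0=z_k$, the $m$-jet of $\varphi^k$ at $0$ also tends to the identity.

Let $J_m$ be the group of $m$-jets of symplectic germs fixing $0$. It acts faithfully on polynomials truncated at degree $m$, and is thereby a closed group of matrices. If an unbounded sequence of powers of a matrix tends to the identity, that matrix is diagonalizable with eigenvalues of modulus one. So the jet of $\varphi$ lies in a compact subgroup of $J_m$. Now $J_m$ is the semidirect product of $\Sp(2n)$ with a simply connected nilpotent group, and ${\rm U}(n)$ is a maximal compact subgroup. By the Cartan--Iwasawa--Malcev theorem, the jet of $\varphi$ is conjugate in $J_m$ to an element of ${\rm U}(n)$. \hb

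\head{Proof of Theorem 1.3.} Let $q$ be the suitable integer defining $\alpha$. By (\ref{gam}), Theorem 3.1 applies to $\varphi^q$. At a periodic point, the $m$-jet of the first return map has a power lying in a compact subgroup of $J_m$. So this jet lies in a compact subgroup itself, and the last paragraph of the preceding proof applies. \hb

\section{Proof of Theorem 1.1}

Replacing $\varphi$ by $\varphi^q$, we assume until the last step that $q=1$ is suitable. By Theorem 1.3 every fixed point is linearizable to order $m$. We show that all of them are non-degenerate, by deriving a contradiction from the following.

\head{Assumption.} {\it There is a fixed point $x$ with a Darboux chart in which $\varphi(z)=Az+O(|z|^{m+1})$, where $A\in{\rm U}(n)$ and $Ae=e$ for a unit vector $e$.}

\medskip

Let $a\in\R$ be an action of $x$. Let $p\to\infty$ through the primes given by $({\rm P}_c)$, and put $r=p^{-c/3}$. Since $m>3/c$,
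\begin{equation}\label{sc}
\|p\alpha\|<r^3,\qquad pr^m\to0 .
\end{equation}

\head{Lemma 4.1.} {\it The number $\zeta=\|A^p-I\|$ tends to zero.}

\medskip

{\bf Proof.} As $A$ is an isometry, induction gives $|\varphi^j(z)-A^jz|\le Cjr^{m+1}$ for $z\in B_{2r}$ and $j\le p$. Take a unit vector $v$ with $|A^pv-v|=\zeta$. The ball of radius $\zeta r/4$ about $rv$ has distance $\zeta r/2$ from its image under $A^p$. Either $\zeta\le2Cpr^m$, or $\varphi^p$ displaces this ball. In the second case, Proposition 2.4 (iii) and (\ref{gam}) give $\pi(\zeta r/4)^2\le4r^3$. Both alternatives imply $\zeta\to0$. \hb

\medskip

We now modify $\varphi$ in two steps. The germ $\Psi=\varphi^{-1}A$ is joined to the identity by the isotopy $z\mapsto t^{-1}\Psi(tz)$. Its Hamiltonian is $O(|z|^{m+2})$, with gradient $O(|z|^{m+1})$. Cutting it off at scale $r$, we obtain a Hamiltonian $R$ supported in $B_{2r}$ with
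\begin{equation}\label{R}
|R|\le Cr^{m+2},\qquad|\nabla R|\le Cr^{m+1},\qquad\varphi\circ\varphi_R=A\ \text{ on }B_r .
\end{equation}

Next fix a smooth convex function $f:[0,\infty)\to[0,1]$ with $f(0)=1$ and $f=0$ on $[1/16,\infty)$. Convexity implies
\begin{equation}\label{cvx}
0\le f(s)-sf'(s)\le|f'(s)|/8 .
\end{equation}
Set $\sigma=1/(2|f'(0)|)$, $\delta=\sigma r^2$ and $x_\pm=\pm re/2$. Define
$$Q(z)=\frac\delta p\left(f\Big(\frac{|z-x_+|^2}{r^2}\Big)-f\Big(\frac{|z-x_-|^2}{r^2}\Big)\right),\qquad \hat H=H\#R\#Q .$$
The function $Q$ is supported in $B_r$ and is $A$-invariant. So its flow commutes with $\varphi\circ\varphi_R$. At time $p$ this flow acts near $x_\pm$ by
\begin{equation}\label{rot}
x_\pm+v\ \longmapsto\ x_\pm+e^{\pm2i\sigma f'(s)}v,\qquad s=|v|^2/r^2,
\end{equation}
and the rotation angle has absolute value at most $1$. Write $\psi=\varphi_{\hat H}$.

\head{Lemma 4.2.} {\it For large $p$, the fixed points of $\psi^p$ are of three types:

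{\rm (a)} the fixed points of $\varphi$ other than $x$, near which $\psi=\varphi$ and whose actions are unchanged;

{\rm (b)} the points $x_\pm$, which are fixed by $\psi$, are non-degenerate for $\psi^p$, and have $\hat H^p$-action $pa\pm\delta+o(\delta)$ modulo $1$;

{\rm (c)} other points of $B_{3r}$, with $\hat H^p$-action $pa+o(\delta)$ modulo $1$, uniformly.

Moreover, for $0\le t\le1$ the spectrum of $(H\#tR\#tQ)^p$ is within $O(\delta)$ of $\Spec(H^p)$.}

\medskip

{\bf Proof.} Consider the map generated by $H\#tR\#tQ$. A periodic orbit which avoids $B_{2r}$ is a periodic orbit of $\varphi$, and so is of type (a). On $B_{3r}$, one step increases $\max(|z|,r)$ by at most $Cr^{m+1}$. By (\ref{sc}), a $p$-periodic orbit $z_0,\dots,z_{p-1}$ which meets $B_{2r}$ therefore stays in $B_{3r}$.

Modulo $1$, its action is the sum over the $z_j$ of the usual action function. This function is additive under composition. For $\varphi$ it is the primitive of $\lambda-\varphi^*\lambda$ with value $a$ at $0$, which is $a+O(r^{m+2})$. For a Hamiltonian $Y$ supported in the chart it is $S_Y=\int(Y-\lambda(X_Y))\,dt$, integrated along the flow. By (\ref{R}), $S_{tR}=O(r^{m+2})$. As $pr^{m+2}=o(\delta)$, the action of the orbit is
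$$pa+\sum_jS_{tQ}(z_j)+o(\delta).$$
Since $S_{tQ}=O(\delta/p)$, the last assertion follows.

Now let $t=1$. The balls of radius $r/4$ about $x_\pm$ are $\psi$-invariant, and $S_Q=0$ outside them. Suppose that the orbit lies in one of these balls. We may replace $\lambda$ by the radial primitive centered at $x_\pm$. Indeed, the two differ by the differential of an $A$-invariant linear function, whose contributions cancel along the orbit. With $z_0=x_\pm+v$ and $s=|v|^2/r^2$ we get
$$\sum_jS_Q(z_j)=\pm\delta\,(f(s)-sf'(s)).$$

For $v=0$ this equals $\pm\delta$. In that case $D\psi^p(x_\pm)=e^{\mp i}A^p$, which does not have the eigenvalue $1$ by Lemma 4.1. For $v\ne0$, periodicity and (\ref{rot}) give $e^{\pm2i\sigma f'(s)}A^pv=v$. Hence $|f'(s)|\le C\zeta$, and the sum is $o(\delta)$ by (\ref{cvx}) and Lemma 4.1. \hb

\medskip

For the rest of the argument we use generating function homology over $\F_p$. Choose $j$ and $b$ as in (\ref{rec}) for $k=p$. By (\ref{sc}), the visible points of $\varphi^p$ have action $b+o(\delta)$ modulo $1$.

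\head{Lemma 4.3.} {\it One has $c_j(\hat H^p)=b-\delta+o(\delta)$ and $c_{j+n}(\hat H^p)=b+\delta+o(\delta)$. Moreover, $pa=b+o(\delta)$ modulo $1$.}

\medskip

{\bf Proof.} By (\ref{rot}), $\Spec(Q^p)=\{0,\pm\delta\}+\Z$. By Proposition 2.1 (ii), both $c_0(Q^p)$ and $c_n(Q^p)$ belong to $\{0,\pm\delta\}$, and by (v) they are different. A Hamiltonian diffeomorphism equal to $z\mapsto-z$ on $B_r$ conjugates $Q$ to $-Q$. So (iii) gives $c_0(Q^p)=-c_n(Q^p)$. Therefore $c_0(Q^p)=-\delta$ and $c_n(Q^p)=\delta$.

Put $H'=H\#R$. By (\ref{rec}), (\ref{sc}) and (\ref{R}), we have $c_i((H')^p)=b+o(\delta)$ for $j\le i\le j+n$. The map $\varphi_{H'}$ commutes with the whole flow of $Q$. Hence the isotopies of $\hat H^p$ and $Q^p\#(H')^p$ are homotopic, and these Hamiltonians have the same mean value. Inequality (\ref{tri}) now gives
$$c_i(Q^p)+c_j((H')^p)\le c_{i+j}(\hat H^p)\le c_i(Q^p)+c_{j+n}((H')^p).$$
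Taking $i=0$ and $i=n$ proves the first statement.

By Proposition 2.1 (iv), a spectral invariant of $\hat H^p$ is the action of a visible point of type (a) or of a point of type (b) or (c). The visible points of type (a) have action $b+o(\delta)$ modulo $1$. So modulo $1$, both $b-\delta$ and $b+\delta$ are within $o(\delta)$ of $\{pa-\delta,\ pa,\ pa+\delta\}$. This forces $pa=b+o(\delta)$ modulo $1$. \hb

\medskip

Choose $t_\pm\notin\Spec(\hat H^p)$ with $|t_\pm-(b\pm\delta/2)|<\delta/10$. The number of points of $\Spec(H^p)$ modulo $1$ is bounded independently of $p$. So we can also choose $t_0\in(b+\frac14,b+\frac34)$ whose distance from $\Spec(H^p)$ is bounded below independently of $p$. Put
$$I=(t_0-1,t_0),\quad I_-=(t_0-1,t_-),\quad I_0=(t_-,t_+),\quad I_+=(t_+,t_0).$$

\head{Lemma 4.4.} {\it For large $p$, \ $d(\hat H^p,I_-)+d(\hat H^p,I_0)+d(\hat H^p,I_+)=n+1$.}

\medskip

{\bf Proof.} By Lemmas 4.2 and 4.3, the orbits with action in $I_\pm$ are the non-degenerate point $x_\pm$ and, possibly, isolated points with zero local homology. Thus $d(\hat H^p,I_\pm)=1$. Each of $I_\pm$ contains a spectral invariant by Lemma 4.3, so both intervals are tight.

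The last assertion of Lemma 4.2 and Proposition 2.1 (ii) give $d(\hat H^p,I)=d(H^p,I)$. This number is at most $n+1$ by Propositions 2.1 (iv) and 2.2 (i). As $I$ has length one, it contains $n+1$ spectral invariants. So $I$ is tight as well.

A finite bar with exactly one endpoint in $I_0$ would have exactly one endpoint in $I_-$, in $I_+$ or in $I$. Hence $I_0$ is also tight, and the sum in question counts the spectral invariants in $I$. \hb

\medskip

We can now reach the contradiction. Apply Proposition 2.5 to each of $I_-,I_0,I_+$ and add the results. By Lemma 4.4,
$$\sum_{|l|\le(p-1)/2}\ \sum_{*\in\{-,0,+\}}d\big(\hat H,(I_*+l)/p\big)\le n+1 .$$
Up to their endpoints, these $3p$ intervals partition an interval of length one, which contains $n+1$ spectral invariants of $\hat H$. So each of them is tight for $\hat H$. By periodicity, $(I_*+l)/p$ is tight for every $l\in\Z$.

By Lemma 4.3 there is $l\in\Z$ with $pa=b+l+o(\delta)$. The formula in the proof of Lemma 4.2 shows that $x_\pm$ has $\hat H$-action $a\pm\delta/p+o(\delta/p)$. This action lies in $(I_\pm+l)/p$. Any other fixed point of $\psi$ with action in that interval has $\hat H^p$-action in $I_\pm+\Z$. So it is of type (a) and is not visible. Consequently $d(\hat H,(I_\pm+l)/p)=1$.

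By tightness, each of these two intervals contains a spectral invariant of $\hat H$. Thus there are $i\ne i'$ with $|c_i(\hat H)-c_{i'}(\hat H)|<1/p$, and Proposition 2.1 (ii) yields
$$|c_i(H)-c_{i'}(H)|\le\frac1p+\frac{2\delta}p+Cr^{m+2}\longrightarrow0 .$$
But over every field, $c_i(H)$ and $c_{i'}(H)$ are distinct points of $\Spec(H)$, by Proposition 2.1 (v). This set is finite modulo $1$ and does not depend on $p$. So the left side is bounded away from zero, and the Assumption is impossible.

Return to the original map $\varphi$. We have shown that every fixed point of $\varphi^q$ is non-degenerate, hence visible. By Lemma 2.3 there are exactly $n+1$ of them, and they are all the periodic points of $\varphi$. Since $\varphi$ has at least $n+1$ fixed points \cite{For}, it fixes each of them. By Theorem 1.3, $D\varphi$ is conjugate to a unitary map at each one. It has no root of unity as an eigenvalue, because $q$ is suitable and $\varphi^q$ is non-degenerate. This proves Theorem 1.1. \hb

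\head{Proof of Corollary 1.2.} (i) Replace $q$ by a multiple which clears the denominators of $v'$. Then $\alpha=\theta'v$, where $\theta'$ is an integer multiple of $\theta$. By Vinogradov's theorem \cite[Chapter XI]{Vin}, for every $\epsilon>0$ there are infinitely many primes with $\|p\theta'\|<p^{-1/5+\epsilon}$. So $({\rm P}_{1/6})$ holds. Take $m=19$. Then $\tau(m)=3969n<4000n$, so $({\rm L}_{\tau(m)})$ holds too.

(ii) For $N\in\N$, the vectors $\alpha$ with $\|p\alpha\|<p^{-N}$ for some prime $p>N$ form an open dense set. Every vector in the intersection of these sets satisfies $({\rm P}_c)$ and $({\rm L}_\tau)$ for all $c$ and $\tau$. \hb

\end{document}
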